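\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Loebl--Koml\'os--S\'os conjecture for trees with many leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Loebl, Koml\'os and S\'os conjectured that if at least half of the $n$ vertices of a graph have degree at least $k$, then the graph contains every tree with $k$ edges. An approximate version is known for large $k$, and the exact statement is known for large dense graphs. With no restriction on $n$ and $k$, it has been verified for paths, for trees of diameter at most five and for certain caterpillars.

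We prove the conjecture, for all $n$ and $k$, for every tree that has at least $a-1$ leaves, where $a$ is the size of its smaller color class. This includes every tree with at least $(k-1)/2$ leaves and every tree with $a \leq (k+3)/3$. The result follows from an inequality for the vertices of large degree in a graph with a forbidden tree, which is attained with equality for all class sizes. We do not settle the conjecture for the remaining trees.
\end{abstract}

\section{Introduction and statement of results}

For a tree $T$, a finite simple graph $G=(V,E)$ is {\em $T$-free} if none of its subgraphs is isomorphic to $T$. If $T$ has $k$ edges and all degrees in $G$ are at least $k$, then a copy of $T$ can be built greedily. Two well-known problems ask whether the minimum degree can be replaced here by the mean or by the median.

The problem for the mean was posed by Erd\H{o}s and S\'os. It was solved in 2026, with a proof found by the AI system GPT-6 Astra; see Riordan and Scott \cite{RS} and Wood \cite{Wood}.
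\begin{theorem} \label{thm-ES}
If $T$ is a tree with $k$ edges, then every $T$-free graph on $n$ vertices has at most $(k-1)n/2$ edges.
\end{theorem}

Our subject is the problem for the median, which appears in \cite{EFLS}. It is due to Loebl for $k=n/2$, and to Koml\'os and S\'os in general.
\begin{conjecture} \label{conj-LKS}
If at least $n/2$ of the $n$ vertices of $G$ have degree at least $k$, then $G$ contains every tree with $k$ edges.
\end{conjecture}

The results that apply to all trees need large parameters. Ajtai, Koml\'os and Szemer\'edi \cite{AKS} proved Loebl's case approximately, and Zhao \cite{Zhao} proved it exactly for large $n$. For $n$ large and $k$ linear in $n$, Piguet and Stein \cite{PSapprox} obtained an approximate version of Conjecture \ref{conj-LKS}, and Cooley \cite{Cooley} and Hladk\'y and Piguet \cite{HP} obtained the exact one. For possibly sparse graphs, Hladk\'y, Koml\'os, Piguet, Simonovits, Stein and Szemer\'edi \cite{HKPSSS} showed that $(1/2+\varepsilon)n$ vertices of degree at least $(1+\varepsilon)k$ suffice when $k \geq k_0(\varepsilon)$.

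Much less is known when $n$ and $k$ are arbitrary. Bazgan, Li and Wo\'zniak \cite{BLW} dealt with paths and with the range $k \geq n-3$, and Soffer \cite{Soffer} with graphs of girth at least $7$. Piguet and Stein \cite{PSdiam} dealt with trees of diameter at most $5$ and with certain caterpillars.

\medskip

We prove Conjecture \ref{conj-LKS} exactly, in every graph, for a class of trees that places no restriction on diameter or maximum degree. With $k$ given, set
$$
H=\{v \in V : d(v) \geq k\} \qquad \mbox{and} \qquad L = V \setminus H.
$$

\begin{theorem} \label{thm-main}
Let $T$ be a tree with $k \geq 2$ edges and $\ell$ leaves, whose color classes have sizes $a \leq b$. Let $G$ be a $T$-free graph on $n$ vertices.
\begin{enumerate}
\item \label{item-median} We have
$$
\sum_{v \in H} \bigl(d(v)-k+\ell+1\bigr) \leq (a-1)|L|.
$$
In particular, $(\ell+1)|H| \leq (a-1)|L|$.
\item \label{item-mean} We have $2|E| \leq (k-1)n - \ell|H|$.
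\item \label{item-sharp} For all $2 \leq a \leq b$, and for both $\ell=b$ and $\ell=k-1$, there are such $T$ and $G$ with $H \neq \emptyset$ and $(\ell+1)|H| = (a-1)|L|$.
\end{enumerate}
\end{theorem}

Part \ref{item-mean} strengthens Theorem \ref{thm-ES}. Part \ref{item-median} has the following consequences.

\begin{corollary} \label{cor-LKS}
Let $T$ be as in Theorem \ref{thm-main}, and let $G$ be any graph on $n \geq 1$ vertices. Each of the following conditions implies that $G$ contains $T$.
\begin{enumerate}
\item \label{item-proportion} More than $\frac{a-1}{a+\ell}\,n$ vertices have degree at least $k$.
\item \label{item-LKS} $\ell \geq a-1$, and at least $n/2$ vertices have degree at least $k$.
\item \label{item-rest} $\ell < a-1$, and at least $n/2$ vertices have degree at least $k+(a-1-\ell)$.
\end{enumerate}
In particular, Conjecture \ref{conj-LKS} holds for every tree with $\ell \geq (k-1)/2$ and for every tree with $a \leq (k+3)/3$.
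\end{corollary}

\begin{proof}
Suppose that $G$ is $T$-free. Substituting $|L|=n-|H|$ in Theorem \ref{thm-main} part \ref{item-median} gives $(a+\ell)|H| \leq (a-1)n$, which rules out the first condition. Under either of the other two conditions, the sum in Theorem \ref{thm-main} part \ref{item-median} has at least $n/2$ terms of size at least $a$, and no negative terms, while $|L| \leq n/2$. This gives $an/2 \leq (a-1)n/2$, a contradiction.

For the last statement we check that $\ell \geq a-1$ in both cases. In the first case this follows from $a \leq (k+1)/2$. For the second, let $Y$ be the class of size $b$. Since $\sum_{y \in Y}(d_T(y)-1)=k-b=a-1$, at most $a-1$ vertices of $Y$ are not leaves. So every tree satisfies
\begin{equation} \label{eq-leaves}
\ell \geq b-a+1 = k+2-2a,
\end{equation}
and the right-hand side is at least $a-1$ when $a \leq (k+3)/3$.
\end{proof}

Every tree without vertices of degree $2$ has $\ell \geq (k-1)/2$. So does every tree of diameter at most $5$: all but at most two of its non-leaves are adjacent to a leaf, whence $k+1-\ell \leq \ell+2$. Corollary \ref{cor-LKS} therefore contains the diameter theorem of \cite{PSdiam}.

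There is also a skew form of Conjecture \ref{conj-LKS}, in which the proportion $1/2$ is replaced by $a/(k+1)$. Klimo\v{s}ov\'a, Piguet and Rozho\v{n} \cite{KPR} proved it approximately for large dense graphs. Condition \ref{item-proportion} of the corollary gives it exactly, in all graphs, for trees with $\ell \geq b-1$. By (\ref{eq-leaves}), it also shows that for an arbitrary tree any proportion above $(a-1)/(b+1)$ is enough.

\medskip

The two basic operations in our argument, exchanging two blocks of a vertex ordering and moving the root across an edge, come from the proof of Theorem \ref{thm-ES} \cite{RS, Wood}; for other forms of that proof, including directed ones, see \cite{Frederickson, MV}. Placing last those leaves whose neighbors have been sent to vertices of large degree is a standard device in work on Conjecture \ref{conj-LKS}. What we add is that the set of leaves so postponed may depend on the embedding without disturbing either operation. As a result no leaf of $T$ is charged to a vertex of $H$ in the count. Applying this to ordered edges that begin in $H$ gives part \ref{item-median}.

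Section \ref{sec-preliminaryremarks} introduces the partial embeddings that we use and records two facts about random orderings. The inequalities of Theorem \ref{thm-main} are proved in Section \ref{sec-inequalities}, and the examples attaining equality are given in Section \ref{sec-sharp}. Section \ref{sec-conclusion} discusses the trees that we do not cover.

\medskip

\noindent {\bf Notation}: Neighborhoods $N(v)$ and degrees $d(v)$ are taken in $G$, and $d_T$ denotes degree in $T$. A vertex of $T$ is {\em internal} if it is not a leaf. The words ``leaf'' and ``internal'' always refer to $T$ itself, even when a subtree is under discussion. For $P,Q \subseteq V$, not necessarily disjoint, $e(P,Q)$ is the number of ordered pairs $(u,v) \in P \times Q$ with $uv \in E$.

\section{Preliminary remarks} \label{sec-preliminaryremarks}

If $T$ is a star and $G$ is $T$-free, then $H=\emptyset$ and both inequalities of Theorem \ref{thm-main} are immediate. So in this section and the next we assume that $T$ is not a star. Then $T$ has an edge with both ends internal, and the neighbor of each leaf is internal.

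\begin{definition}
Let $S$ be a subtree of $T$, rooted at an internal vertex $x$. A {\em sketch} of $S$ is an injective homomorphism $\varphi$ from $S-\Lambda$ to $G$, where $\Lambda$ is any set of leaves in $S$ whose neighbors are mapped by $\varphi$ into $H$. For $u \in V$, a set $A \subseteq V \setminus \{u\}$ {\em carries $S$ at $u$} if some sketch of $S$ sends $x$ to $u$ and has its image inside $A \cup \{u\}$.
\end{definition}

If $A$ carries $S$ at $u$, then so does every superset of $A$ in $V \setminus \{u\}$. Different sketches may omit different sets of leaves, but the omitted leaves can always be restored.

\begin{lemma} \label{lem-complete}
If there is a sketch of $T$ in $G$, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Embed the omitted leaves one at a time. When a leaf is about to be placed, at most $k$ vertices of $G$ are in use, and one of them is the image $u$ of the leaf's neighbor. Since $u \in H$, it has at least $k$ neighbors, of which at most $k-1$ are in use. Send the leaf to an unused one.
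\end{proof}

For distinct $u,v \in V$ we define a random set $R_{uv} \subseteq V \setminus \{u,v\}$. Arrange the elements of $V \setminus \{u,v\}$, together with a marker $*$, in a uniformly random linear order, and let $R_{uv}$ consist of the vertices that precede the marker. Note that $R_{uv}$ and $R_{vu}$ have the same distribution.

The next lemma is the block exchange from the proof of Theorem \ref{thm-ES}, stated for arbitrary set systems.

\begin{lemma} \label{lem-exchange}
Let $\mathcal{A}$, $\mathcal{B}$ and $\mathcal{C}$ be families of subsets of $V \setminus \{u,v\}$. Suppose that $A \cup B \in \mathcal{C}$ whenever $A \in \mathcal{A}$ and $B \in \mathcal{B}$ are disjoint. Then
$$
\Pr(R_{uv} \notin \mathcal{C}) \leq \Pr(R_{uv} \notin \mathcal{A}) + \Pr(R_{uv} \notin \mathcal{B}).
$$
\end{lemma}

\begin{proof}
It suffices to map the orderings with $R_{uv} \in \mathcal{A} \setminus \mathcal{C}$ injectively to those with $R_{uv} \notin \mathcal{B}$. We say that a string lies in a family if its set of entries does.

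Write an ordering of the first kind as a concatenation $A\,B*C$, where $A$ is its shortest initial segment lying in $\mathcal{A}$. Any of $A$, $B$ and $C$ may be empty. Since $A \cup B = R_{uv} \notin \mathcal{C}$, we have $B \notin \mathcal{B}$, so $B*A\,C$ is an ordering of the second kind. The original ordering can be recovered from it: $B$ is the string before the marker, and $A$ is the shortest initial segment of the string after the marker that lies in $\mathcal{A}$.
\end{proof}

\begin{lemma} \label{lem-pivot}
Fix $u \in V$, and let $\mathcal{A}$ be a family of subsets of $V \setminus \{u\}$ that is closed under taking supersets. Then
$$
\sum_{v \neq u} \Pr\bigl(R_{uv} \notin \mathcal{A} \mbox{ and } R_{uv} \cup \{v\} \in \mathcal{A}\bigr) \leq 1.
$$
\end{lemma}

\begin{proof}
Take one uniformly random ordering of $V \setminus \{u\}$. For each $v$, the set of vertices preceding $v$ has the distribution of $R_{uv}$. The sum is therefore the expected number of steps at which the growing initial segment enters $\mathcal{A}$. Having entered $\mathcal{A}$ it never leaves, so there is at most one such step.
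\end{proof}

\section{Proof of Theorem \ref{thm-main}, parts \ref{item-median} and \ref{item-mean} (the inequalities)} \label{sec-inequalities}

Let $X$ and $Y$ be the color classes of $T$, with $|X|=a$ and $|Y|=b$, and let $\ell_X$ and $\ell_Y$ be the numbers of leaves in them. Both inequalities are special cases of the following.

\begin{lemma} \label{lem-general}
If $T$ is not a star and $G$ is $T$-free, then for all $P,Q \subseteq V$,
$$
e(P,Q) \leq (b-1)|P| + (a-1)|Q| - \ell_Y|P \cap H| - \ell_X|Q \cap H|.
$$
\end{lemma}

\begin{proof}
For $x \in X$ put $V_x=P$ and $V'_x=Q$, and for $x \in Y$ put $V_x=Q$ and $V'_x=P$. Thus $V'_x=V_z$ and $V'_z=V_x$ whenever $xz$ is an edge of $T$. For a subtree $S$ rooted at an internal vertex $x$, define
$$
q_S(u,v) = \Pr(R_{uv} \mbox{ does not carry } S \mbox{ at } u)
$$
and
$$
W(S) = \sum_{u \in V_x} \ \sum_{v \in N(u) \cap V'_x} q_S(u,v).
$$

Choose an edge $x_0y_0$ of $T$ with both ends internal, where $x_0 \in X$ and $y_0 \in Y$. Deleting it leaves two trees, which we root at $x_0$ and $y_0$. Every other vertex $z$ now has a parent $p(z)$, and we give it the {\em cost}
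$$
c(z) = \begin{cases} |V_{p(z)}| & \mbox{if $z$ is internal,} \\ |V_{p(z)} \setminus H| & \mbox{if $z$ is a leaf.} \end{cases}
$$
Write $T_z$ for the subtree formed by $z$ and its descendants, rooted at $z$. For $z \neq x_0,y_0$, write $T_z^+$ for $T_z$ together with the edge from $z$ to $p(z)$, rooted at $p(z)$. We bound $W$ on these trees in three steps.

\medskip

\noindent {\em Step 1: a leaf.} We claim that if $z$ is a leaf, then
\begin{equation} \label{eq-leaf}
W(T_z^+) \leq c(z).
\end{equation}
Here $T_z^+$ is a single edge. Fix $u \in V_{p(z)}$. If $u \in H$, then the map that sends $p(z)$ to $u$ and omits $z$ is a sketch. So every set carries $T_z^+$ at $u$, and $u$ contributes nothing to $W(T_z^+)$. If $u \notin H$, then $R_{uv} \cup \{v\}$ carries $T_z^+$ at $u$ for every $v \in N(u)$. By Lemma \ref{lem-pivot}, applied to the family of sets that carry $T_z^+$ at $u$, the contribution of $u$ is at most $1$. This proves (\ref{eq-leaf}).

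\medskip

\noindent {\em Step 2: moving the root.} We claim that if $z \neq x_0,y_0$ is internal, then
\begin{equation} \label{eq-move}
W(T_z^+) \leq W(T_z) + c(z).
\end{equation}
Put $x=p(z)$, and let $u \in V_x$ and $v \in V_z$ be adjacent. Suppose that $R_{uv}$ carries $T_z$ at $v$. The corresponding sketch does not use $u$, because $u \notin R_{uv}$, so it can be extended by sending $x$ to $u$. Hence $R_{uv} \cup \{v\}$ carries $T_z^+$ at $u$. Writing $\mathcal{A}_u$ for the family of sets that carry $T_z^+$ at $u$, we obtain
$$
q_{T_z^+}(u,v) \leq q_{T_z}(v,u) + \Pr\bigl(R_{uv} \notin \mathcal{A}_u \mbox{ and } R_{uv} \cup \{v\} \in \mathcal{A}_u\bigr).
$$
Sum this over all adjacent pairs $(u,v) \in V_x \times V_z$. The left-hand side sums to $W(T_z^+)$, and the first term on the right sums to $W(T_z)$. By Lemma \ref{lem-pivot} the last term contributes at most $1$ for each $u \in V_x$. This proves (\ref{eq-move}).

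\medskip

\noindent {\em Step 3: joining branches.} Suppose that the subtrees $S_1$ and $S_2$ have the same internal root $x$ and no other common vertex. If disjoint sets $A$ and $B$ carry $S_1$ and $S_2$ at $u$, respectively, then the two sketches agree at $x$ and have otherwise disjoint images. Each leaf omitted by either of them has its neighbor mapped into $H$. So together they form a sketch of $S_1 \cup S_2$, and $A \cup B$ carries $S_1 \cup S_2$ at $u$. Lemma \ref{lem-exchange} now gives
$$
q_{S_1 \cup S_2}(u,v) \leq q_{S_1}(u,v)+q_{S_2}(u,v)
$$
for all distinct $u$ and $v$, and so $W(S_1 \cup S_2) \leq W(S_1)+W(S_2)$. Applying this repeatedly, we find that each internal vertex $x$ satisfies
\begin{equation} \label{eq-join}
W(T_x) \leq \sum_{z:\, p(z)=x} W(T_z^+).
\end{equation}

\medskip

By (\ref{eq-leaf}), (\ref{eq-move}), (\ref{eq-join}) and induction on the size of $T_x$, for each internal $x$ the quantity $W(T_x)$ is at most the total cost of the vertices of $T_x$ other than $x$. The $b-1$ vertices of $Y \setminus \{y_0\}$ have their parents in $X$, and $\ell_Y$ of them are leaves. The $a-1$ vertices of $X \setminus \{x_0\}$ have their parents in $Y$, and $\ell_X$ of them are leaves. Therefore
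\begin{equation} \label{eq-upper}
W(T_{x_0}) + W(T_{y_0}) \leq (b-1)|P| - \ell_Y|P \cap H| + (a-1)|Q| - \ell_X|Q \cap H|.
\end{equation}

We now use the assumption that $G$ is $T$-free. Let $u \in P$ and $v \in Q$ be adjacent. Suppose that disjoint subsets of $V \setminus \{u,v\}$ carried $T_{x_0}$ at $u$ and $T_{y_0}$ at $v$. The two sketches would have disjoint images, and with the edge $uv$ they would form a sketch of $T$, contrary to Lemma \ref{lem-complete}. So there are no such subsets, and Lemma \ref{lem-exchange} applies with $\mathcal{C}$ the empty family. It gives
$$
1 \leq q_{T_{x_0}}(u,v) + q_{T_{y_0}}(v,u).
$$
Summing over adjacent pairs $(u,v) \in P \times Q$ yields $e(P,Q) \leq W(T_{x_0})+W(T_{y_0})$, and the lemma follows from (\ref{eq-upper}).
\end{proof}

To prove part \ref{item-median}, take $P=H$ and $Q=V$ in Lemma \ref{lem-general}. Using $a+b=k+1$ and $\ell_X+\ell_Y=\ell$, we get
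\begin{align}
\sum_{v \in H} d(v) = e(H,V) &\leq (b-1)|H| + (a-1)(|H|+|L|) - \ell|H| \nonumber \\
&= (k-1-\ell)|H| + (a-1)|L|, \label{eq-degreesum}
\end{align}
which rearranges to the stated inequality. Its second form holds because $d(v) \geq k$ for $v \in H$.

To prove part \ref{item-mean}, take $P=Q=V$. Then $e(P,Q)=2|E|$, and the bound in Lemma \ref{lem-general} is $(k-1)n-\ell|H|$.

\section{Proof of Theorem \ref{thm-main}, part \ref{item-sharp} (sharpness)} \label{sec-sharp}

Fix $2 \leq a \leq b$ and put $k=a+b-1$.

First consider $\ell=b$. Start from any tree on $a$ vertices and attach a new leaf to each of its vertices. The result has a perfect matching, so both of its classes have size $a$. Obtain $T$ by attaching $b-a$ further leaves to one of the original vertices. Then $T$ has class sizes $a$ and $b$, exactly $b$ leaves, and a matching with $a$ edges.

Let $G$ consist of a clique on $a-1$ vertices completely joined to an independent set of size $b+1$. Every edge of $G$ meets the clique, so $G$ has no matching with $a$ edges and is $T$-free. The clique vertices have degree $k$ and the others have degree $a-1<k$. Hence
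$$
(\ell+1)|H| = (b+1)(a-1) = (a-1)|L|.
$$

For $\ell=k-1$, let $T$ be the double star whose two adjacent centers have degrees $a$ and $b$. Its class sizes are $a$ and $b$. Let $G=K_{a-1,k}$. Every edge of $G$ has an end of degree $a-1$, so none can be the image of the central edge of $T$, and $G$ is $T$-free. Here $|H|=a-1$ and $|L|=k$, so both sides of the required equality are $k(a-1)$. This completes the proof of Theorem \ref{thm-main}.

\medskip

Disjoint unions of copies of these graphs show that, for these trees, the proportion $(a-1)/(a+\ell)$ in Corollary \ref{cor-LKS} cannot be lowered even for large $n$.

\section{Concluding remarks} \label{sec-conclusion}

Our results fall short of Conjecture \ref{conj-LKS} for trees with $\ell \leq a-2$, where Corollary \ref{cor-LKS} asks for $a-1-\ell$ more in the degrees than the conjecture does. The loss is greatest for paths, although the conjecture is known for them \cite{BLW}. One source of loss is Step 2 of Lemma \ref{lem-general}. There a vertex $u \in H$ is charged for each internal child, even though $u$ always has an unused neighbor. We can avoid this charge for a leaf because nothing else has to be attached to it.

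Removing the charge for the children of vertices of $X$ would lead to a statement of the following kind, which implies both Conjecture \ref{conj-LKS} and its skew form.
\begin{question}
Let $T$ be a tree with $k$ edges whose smaller color class has size $a$. Does every $T$-free graph on $n$ vertices satisfy
$$
\sum_{v \in H} d(v) \leq (a-1)n\,?
$$
\end{question}
By (\ref{eq-degreesum}) the answer is yes whenever $\ell \geq b-1$. The graphs $K_{a-1,n-a+1}$ show that the coefficient $a-1$ could not be reduced for any tree.

\end{document}
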